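\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title{On the complexity of finding small hitting sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for a family of sets of size at most $d$, with arbitrary
non-negative weights on the elements, a lightest hitting set of size at most
$k$ can be found in randomized time $((1/2+\eps)d)^k$ times a polynomial
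independent of $d$, provided that $d\ge d_0(\eps)$. In this generality,
earlier algorithms take time $(d-O(1))^k$. The proof is based on a restriction
to a random subset of the ground set.
\end{abstract}

\section{Introduction}

Let $\F$ be a family of non-empty subsets of an $n$-element set $X$. A set
$T\subset X$ is a \emph{cover}, or a \emph{hitting set}, of $\F$ if it meets
every member of $\F$. A cover is \emph{minimal} if none of its proper subsets
is a cover. In the \emph{$d$-Hitting Set} problem all members of $\F$ have size
at most $d$ and one looks for a cover of size at most $k$. In the weighted
problem every $x\in X$ has a weight $\omega(x)\ge0$ and one looks for the
lightest such cover. We regard $d$ as a part of the input, and we denote the
length of the input by $N\ge 2$. An algorithm has \emph{base} $c$ if it runs in
time $c^kN^{O(1)}$.

Base $d$ is easy to obtain: take a member which is not yet hit and try each of
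its elements. This is the branching with which Erd\H os and Lov\'asz \cite{EL}
bounded the size of a maximal intersecting family. In 2003, Niedermeier and
Rossmanith \cite{NR} lowered the base to $d-1+O(1/d)$, and Fernau \cite{Fe}
later obtained bases of a similar form for the weighted problem. In 2010, Fomin,
Gaspers, Kratsch, Liedloff and Saurabh \cite{FGK} showed that passing from $d$
to $d+1$ adds at most $1$ to the base. Combined with the algorithms for $d=3$ of
Wahlstr\"om \cite{W} and Tsur \cite{Ts}, this gives the bases $d-0.9245$ and
$d-0.9591$, respectively. All these bounds have the form
\begin{equation}\label{old}
(d-O(1))^kN^{O(1)}.
\end{equation}
Very recently, following the announced failure of the Exponential Time
Hypothesis, Kundu, Panolan, Saurabh, Xue and Zehavi \cite{KP} solved the
unweighted problem in time $2^{o(k)}N^{O(1)}$ for every \emph{fixed} $d$. In
that setting their bound is much stronger than anything proved below. Its
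exponent depends on $d$, however, and when $d$ grows with the input or the
weights are arbitrary, we know of no bound better than (\ref{old}). This leaves
the question of whether the base can be lowered by a constant factor in general.
We show that it can be halved:

\begin{theorem}\label{alg}
For every $\eps>0$ there are $d_0$ and $C$ such that for $d\ge d_0$ the weighted
$d$-Hitting Set problem can be solved, with probability at least $2/3$, in
polynomial space and in time
\[
\big((1/2+\eps)d\big)^kN^C.
\]
\end{theorem}

The weights are only added and compared. Monotone local search, introduced by
Fomin, Gaspers, Lokshtanov and Saurabh \cite{FGL}, turns (\ref{old}) into the
bound $(2-(1+o(1))/d)^n$ in terms of the size of the ground set. The same method
now doubles the saving:

\begin{cor}\label{exact}
For every $\eps>0$ there are $d_0$ and $C$ such that for $d\ge d_0$ a lightest
cover of a family of sets of size at most $d$ can be found, with probability at
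least $2/3$, in time $(2-(2-\eps)/d)^nN^C$.
\end{cor}

To prove Theorem \ref{alg}, we design a fast randomized procedure and repeat it
many times. The usual procedure adds a random element of a member which is not
yet hit, and it returns any given minimal cover $S$ with probability at least
$d^{-|S|}$. No procedure can do better for all minimal covers:

\begin{example}\label{ex1}
If $\F$ consists of $k$ pairwise disjoint $d$-element sets, then it has $d^k$
minimal covers, all of size $k$.
\end{example}

This family is easy for a different reason, namely that it falls apart into
independent pieces. Another obstruction shows where the constant $1/2$ comes
from:

\begin{example}\label{ex2}
Let $\F$ consist of disjoint sets $B_1,\ldots,B_k$ of size $d/2$ and of some
sets of the form $(B_i\cup B_j)\setminus\{x,y\}$ with $x\in B_i$ and $y\in B_j$.
A cover of size $k$ is a solution of an arbitrary system of binary constraints
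on $k$ variables, and there are $(d/2)^k$ candidates.
\end{example}

In view of Example \ref{ex1}, we only ask the procedure for a cover which is no
worse than $S$. Our main result is the following.

\begin{theorem}\label{main}
For every $\eps>0$ there are $d_0$, $C$ and a randomized procedure, running in
polynomial space and expected time at most $N^C$, with the following property.
Let $d\ge d_0$, let $\F$ be a family of sets of size at most $d$, and let $S$ be
a minimal cover of $\F$. Then, with probability at least
\begin{equation}\label{maine}
\big((1/2+\eps)d\big)^{-|S|}N^{-C},
\end{equation}
the procedure returns a cover $S'$ with $|S'|\le|S|$ and
$\omega(S')\le\omega(S)$.
\end{theorem}

Let us outline the proof. Fix $S$, put $k=|S|$, and write $\F(\bar T)$ for the
family of members of $\F$ disjoint from $T$. A member $F$ is \emph{private} for
$v\in S$ if $F\cap S=\{v\}$. Private sets play the role of the critical clauses
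of Paturi, Pudl\'ak and Zane \cite{PPZ}. Call a family \emph{separated} if any
two distinct members share at most $d/2$ elements, and let $\sigma(v)$ be the
largest size of a separated family of private sets of $v$.

We treat small and large intersections separately. This way of saving over the
Erd\H os--Lov\'asz branching was used for intersecting families by Frankl
\cite{F} and Zakharov \cite{Z}. The latter also plays a random set against many
members with small intersections.

\paragraph{We may work inside a random set.}
Let $\ell$ be a large constant and let $R$ contain every element of $X$
independently with probability $\ell/d$. Beigel and Eppstein \cite{BE} use a
restriction of this kind for constraint satisfaction. We have $S\subset R$ with
probability $(\ell/d)^k$. A typical member of $\F$ has about $\ell$ elements in
$R$, so the usual procedure inside $R$ loses a factor of about $\ell$ per
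element. Our task is to reduce this factor to $\ell/2$.

\paragraph{Elements with large $\sigma(v)$ are cheap.}
One of their private sets is likely to have only about $\ell/2$ elements in $R$:

\begin{lemma}\label{small}
Let $0<\eps\le1/20$ and let $\ell$ be sufficiently large in terms of $\eps$.
There is $M'=M'(\eps,\ell)$ such that the following holds for all
$d\ge\ell/\eps$. Let $\A$ be a separated family of at least $M'$ sets of size at
most $d$, and let $W$ contain every element independently with probability
$\ell/d$. Then, with probability at least $1-\eps/4$, some $A\in\A$ satisfies
$|A\cap W|\le(1/2+3\eps)\ell$.
\end{lemma}

So we begin by branching on members with few elements in $R$. After this, almost
all remaining elements of $S$ have small $\sigma(v)$.

\paragraph{Large separated families yield cheap elements.}
Suppose that the members which are not yet hit contain a separated family much
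larger than $k$. Few of its members are private, so a random member contains at
least two elements of $S$. This again saves a factor of $2$. When no such family
is left, the remaining members form $O(k)$ \emph{clusters}, and each member has
at most $d/2$ elements outside the centre of its cluster.

\paragraph{Each cluster needs few elements.}
Once we have guessed the elements of $S$ in the centre of a cluster, only $d/2$
candidates remain in each of its members. The guess costs a constant factor,
which is negligible if the cluster needs many elements. Hence we may assume that
every cluster is covered by a bounded number of elements of $S$.

\paragraph{Conclusion: the problem splits.}
A sparse system of this kind has two large independent parts:

\begin{lemma}\label{split}
For all $\eps\in(0,1)$ and $L,s\ge1$ there are $h$, $k_0$ and $\gamma>0$ with
the following property. Let $k\ge k_0$, let $\eps k\le|V|\le k$, and let
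$K_1,\ldots,K_m\subset V$ have size at most $s$, where $m\le Lk$. Then there are
partitions $V=H\cup S_1\cup S_2$ and $[m]=J_0\cup J_1\cup J_2$ such that
$|H|\le h$ and, for $c=1,2$:
\begin{enumerate}
\item $K_j\subset H\cup S_c$ for all $j\in J_c$;
\item at least $\gamma k$ elements of $S_c$ lie outside $\bigcup_{j\in J_0}K_j$.
\end{enumerate}
\end{lemma}

The two parts are searched separately, so their costs are added rather than
multiplied. This saves a factor $\ell^{\gamma k}$, which pays for guessing the
partitions. Separators in sparse systems are put to a similar use in \cite{KRT}.

There is one technical difficulty. The outcome of the first step depends on $R$,
so the later steps might keep meeting members with unusually many elements in
$R$. We deal with this in Section \ref{sec22}. Section \ref{sec2} also contains
the proofs of the lemmas above, Section \ref{sec3} combines them, and Section
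\ref{sec4} contains some remarks.

\section{Proving auxiliary results}\label{sec2}

From now on $\eps\le1/20$ is the reciprocal of an integer, $\ell$ is a large
integer and $d\ge\ell/\eps$. We fix linear orders on $X$ and on $\F$, and the
word ``first'' refers to these orders.

\subsection{Small intersections}

\begin{proof}[Proof of Lemma \ref{small}]
We may assume that $|\A|=M'$. Let every element arrive according to an
independent Poisson process on $[0,1]$ with rate
\[
r=-\ln(1-\ell/d)\le(1+\eps)\ell/d.
\]
We identify $W$ with the set of elements which arrive at least once.

We maintain a subfamily $\A'$, initially equal to $\A$. Let $a_x$ be the
fraction of the members of $\A'$ containing $x$, and call $x$ \emph{popular} if
$a_x>1-\eps$. When an unpopular element arrives, we remove from $\A'$ all members
containing it. When a popular element arrives, we do nothing. We halt if
$|\A'|<1/\eps$. If we never halt, then for every surviving member $A$ the size of
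$A\cap W$ is at most the number of popular arrivals.

Suppose that $|\A'|=q\ge1/\eps$. A popular element lies in both sets of at least
\[
(1-\eps)q\big((1-\eps)q-1\big)\ge(1-3\eps)q^2
\]
ordered pairs of distinct members. As $\A'$ is separated, there are at most
$d/(2-6\eps)$ popular elements. So popular arrivals occur at rate at most
\[
\frac{(1+\eps)\ell}{2-6\eps}\le\Big(\frac12+\frac52\eps\Big)\ell,
\]
and their number is dominated by a Poisson variable with this mean. By
Chebyshev's inequality, it exceeds $(1/2+3\eps)\ell$ with probability at most
$4/(\eps^2\ell)\le\eps/8$.

The arrival of an unpopular element $x$ decreases $\ln|\A'|$ by
$-\ln(1-a_x)\le a_x/\eps$. Since $\sum_xa_x\le d$, the expected total decrease
is at most $rd/\eps\le2\ell/\eps$. By Markov's inequality, we halt with
probability at most $2\ell/(\eps\ln(\eps M'))$. This is at most $\eps/8$ if $M'$
is large enough.
\end{proof}

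\subsection{Branching inside a random set}\label{sec22}

Let $S$ be a fixed set of size $k\ge1/\eps$. Let $W$ contain every element of
$X\setminus S$ independently with probability $\ell/d$, and put $R=S\cup W$.

A \emph{request} is a pair $(P,b)$, where $b\in\{1/2,1\}$, $P\subset X$ and
$|P|\le bd$. An answer to it is an element of $P$. A \emph{routine} is a
randomized algorithm which may make requests but has no other access to $R$. A
\emph{run} of a routine is the record of its coin tosses, requests and answers.
We compare two ways of answering requests.

\paragraph{The oracle.}
Let $U\subset S$. With probability $\min\{|P\cap U|,2\}/(b\ell)$, the
\emph{oracle for $U$} returns a uniformly random element of $P\cap U$. Otherwise
it aborts the run.

\paragraph{The sampler.}
The \emph{sampler} knows only $R$. It keeps a set $R'$, which is equal to $R$ at
the start of the routine. On a request $(P,b)$ it first performs a \emph{purge}
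with probability $\eps$. In a purge, every element of $P\cap R'$ is
independently kept with probability $1/\ell$ and otherwise deleted from $R'$.
Then the sampler returns a uniformly random element of $P\cap R'$, or aborts if
this set is empty.

\medskip

A \emph{payoff for $U$} is a bounded non-negative function on runs which
vanishes unless the run is not aborted, makes at most $k$ requests and receives
all its answers from $U$.

\begin{lemma}\label{sim}
Let $\ell$ be sufficiently large in terms of $\eps$. Fix a routine, a set
$U\subset S$ and a payoff $f$ for $U$. With probability at least
$1-\exp(-\ell^{1/3}k)$ over the choice of $W$, we have
\begin{equation}\label{sime}
\E_{\rm sampler}\,f\ge e^{-6\eps k}\,\E_{\rm oracle}\,f.
\end{equation}
\end{lemma}

\begin{proof}
Fix a run with positive payoff. Let $(P_i,b_i)$ be its requests and let $x_i$ be
its answers. Put $\mu_i=|P_i\cap U|$ and $\nu_i=\max\{1,\mu_i/2\}$. The oracle
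gives the answer $x_i$ with probability
\[
q_i=\frac1{b_i\ell\nu_i}.
\]

We single out one way in which the sampler can give the same answers. Let $D_i$
be the size of $(P_i\cap R')\setminus U$ when the $i$-th request is made, and
call $i$ \emph{heavy} if
\[
D_i>(1+\eps)b_i\ell\nu_i.
\]
We require that the sampler purges exactly at the heavy requests, and that it
then deletes exactly these $D_i$ elements. Thus $U\subset R'$ at all times, and
the set $J$ of heavy indices is determined by the run and by $W$.

If $i\notin J$, then the sampler behaves as required and returns $x_i$ with
probability
\[
\frac{1-\eps}{\mu_i+D_i}\ge\frac{1-\eps}{(2+(1+\eps)b_i\ell)\nu_i}
\ge\frac{1-\eps}{1+2\eps}\,q_i\ge e^{-4\eps}q_i.
\]
If $i\in J$, then $D_i\ge\ell/2$ and $D_i\ge\ell\mu_i/4$. Using also
$\eps\ge1/\ell$ and $1/\mu_i\ge q_i$, we see that the corresponding probability
is
\[
\eps\,\ell^{-\mu_i}(1-1/\ell)^{D_i}\frac1{\mu_i}
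\ge q_i\exp\Big(-\frac{8D_i\ln\ell}{\ell}\Big).
\]
Put $D=\sum_{i\in J}D_i$, and say that $W$ is \emph{bad} for the run if
$D>\sqrt\ell\,k$. If $W$ is not bad and $\ell$ is large, then the probability of
the run with the sampler is at least $e^{-5\eps k}$ times its probability with
the oracle.

Now we bound the probability that $W$ is bad. Let $Y_J=\bigcup_{i\in J}P_i$.
Every element of $(Y_J\cap R)\setminus U$ is deleted exactly once, so
\[
D=|(Y_J\cap R)\setminus U|\le|Y_J\cap W|+k.
\]
By the definition of a heavy index, $D\ge(1+\eps)(\ell/d)|Y_J|$. If $W$ is bad
and $\sqrt\ell\ge4/\eps$, it follows that
\[
|Y_J\cap W|\ge(1-\eps/4)D\ge
\max\Big\{\Big(1+\frac\eps2\Big)\frac\ell d\,|Y_J|,\ \frac{\sqrt\ell\,k}2\Big\}.
\]
For a fixed set $J$, the Chernoff bound shows that this has probability at most
$\exp(-\eps^2\sqrt\ell\,k/48)$. There are at most $2^k$ sets $J$. Hence $W$ is
bad for the run with probability at most $\frac12\exp(-\ell^{1/3}k)$.

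By Markov's inequality, with probability at least $1-\exp(-\ell^{1/3}k)$ the
runs for which $W$ is bad contribute at most half of $\E_{\rm oracle}f$. Since
$1/2\ge e^{-\eps k}$, the remaining runs give (\ref{sime}).
\end{proof}

To estimate expectations with the oracle we use the following fact, which is
immediate by backward induction.

\begin{obs}\label{prod}
Let $0<\theta\le1$. Suppose that a random process makes at most $t$ steps, and
that each step multiplies a quantity, initially equal to $1$, by a non-negative
factor whose conditional expectation is at least $\theta$. Then the final value
has expectation at least $\theta^t$.
\end{obs}

The simplest routine is the usual branching, which we denote by
${\rm Cover}(\A)$. It starts with $Q=\emptyset$. While $\A(\bar Q)$ is
non-empty, it requests $(F,1)$ for the first $F\in\A(\bar Q)$ and adds the answer
to $Q$. It aborts if $|Q|>k$, and otherwise it returns $Q$.

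If $U\subset S$ covers $\A$, then the oracle for $U$ answers each request with
probability at least $1/\ell$. By Observation \ref{prod},
\begin{equation}\label{cover}
\E_{\rm oracle}\big[\ell^{|Q|}\,{\bf 1}(Q\text{ is returned and }Q\subset U)\big]\ge1.
\end{equation}

\subsection{Large intersections}\label{sec23}

Let $S$ be a cover of $\F$ of size $k$. Given an integer $M\ge1$, put
\begin{equation}\label{const}
L=\frac M\eps,\qquad \delta=\frac\eps L,\qquad
s=\Big\lceil\frac1\eps\ln\frac2{\delta\eps}\Big\rceil.
\end{equation}
For $T\subset X$, let $\G(T)$ be the maximal separated subfamily of $\F(\bar T)$
obtained greedily in the fixed order. Write $\G(T)=\{G_1,\ldots,G_m\}$. Every
$F\in\F(\bar T)$ either equals some $G_j$ or shares more than $d/2$ elements with
some $G_j$. In both cases $|F\setminus G_j|\le d/2$. Placing $F$ in $\F_j$ for
the least $j$ with this property, we obtain a partition
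\[
\F(\bar T)=\F_1\cup\ldots\cup\F_m
\]
into the \emph{clusters of $T$}.

The routine ${\rm Reduce}(T_1)$ starts with $T=T_1$. It adds every answer to $T$
and aborts if $|T|>k$.
\begin{enumerate}
\item[(A)] While $|\G(T)|\ge Lk$, choose $G\in\G(T)$ uniformly at random and
request $(G,1)$. Let $T_2$ be the resulting set. Let
$\G(T_2)=\{G_1,\ldots,G_m\}$, so that $m<Lk$, and let $\F_1,\ldots,\F_m$ be the
clusters of $T_2$.
\item[(B)] For $j=1,\ldots,m$, skip the cluster $\F_j$ with probability
$1-\delta$. Otherwise \emph{process} it as follows.
\begin{enumerate}
\item[(B1)] With probability $\eps$ go to (B2). Otherwise request
$(G_j\setminus T,1)$ and repeat (B1).
\item[(B2)] While $\F_j(\bar T)$ is non-empty, request $(F\setminus G_j,1/2)$
for its first member $F$.
\end{enumerate}
\end{enumerate}
The routine returns $T$ and the clusters. We call the outcome \emph{tame} if
$T\subset S$ and each family $\F_j(\bar T)$ is covered by at most $s$ elements of
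$S$.

\begin{lemma}\label{large}
Let $T_1\subset S$, and suppose that at most $2\eps k$ elements
$v\in S\setminus T_1$ satisfy $\sigma(v)>M$. Then, for ${\rm Reduce}(T_1)$ with
the oracle for $S$, we have
\[
\E_{\rm oracle}\big[(\ell/2)^{|T|-|T_1|}\,{\bf 1}(\text{the outcome is tame})\big]
\ge e^{-9\eps k}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the set of $v\in S\setminus T_1$ with $\sigma(v)>M$. To a step of (A)
assign the factor $\ell$ if the answer lies in $Z$, the factor $\ell/2$ for any
other answer, and the factor $0$ if the run is aborted.

The family $\G(T)$ is separated, so an element of $S\setminus(T\cup Z)$ has at
most $M$ private sets in it. Elements of $T$ have none. Hence, with probability
at least $1-Mk/(Lk)=1-\eps$, the set $G$ is either private for an element of $Z$
or contains at least two elements of $S$. In the first case the request is
answered with probability $1/\ell$ and the factor is $\ell$. In the second case
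it is answered with probability $2/\ell$ and the factor is at least $\ell/2$. So
the expected factor is at least $1-\eps$, and Observation \ref{prod} gives
\begin{equation}\label{stepA}
\E\big[(\ell/2)^{|T_2|-|T_1|}\,{\bf 1}(\text{(A) is completed})\big]
\ge(1-\eps)^k2^{-|Z|}\ge e^{-4\eps k}.
\end{equation}

Now fix $T_2\subset S$. Call a run of (B) \emph{proper} if it is not aborted and
the following hold for every $j$:
\begin{itemize}
\item the cluster $\F_j$ is processed if and only if, when its turn comes,
$\F_j(\bar T)$ cannot be covered by at most $s$ elements of $S$;
\item if it is processed, then (B1) is left as soon as $G_j\cap S\subset T$, and
not earlier.
\end{itemize}
The outcome of a proper run is tame, because the families $\F_j(\bar T)$ only
shrink. Each processed cluster adds more than $s$ elements of $S$ to $T$, so at
most $k/s$ clusters are processed.

Suppose that the run has been proper so far. A request in (B1) contains at least
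two elements of $S$, except possibly for the last request for that cluster, which
contains at least one. In (B2) the set $F$ misses $T$, and so it misses
$G_j\cap S$. Therefore $F\setminus G_j$ contains an element of $S$. Thus every
request is answered with probability at least $2/\ell$, apart from at most one
request per processed cluster, which is answered with probability $1/\ell$.

To each answered request assign the factor $\ell/2$, doubled for these
exceptional requests. To each coin toss which keeps the run proper assign the
reciprocal of its probability. To all other events assign $0$. By Observation
\ref{prod}, the product of the factors has expectation at least $1$. On a proper
run this product is at most $(\ell/2)^{|T|-|T_2|}$ times
\[
(1-\delta)^{-m}(1-\eps)^{-k}\Big(\frac2{\delta\eps}\Big)^{k/s}
\le e^{2\eps k}e^{2\eps k}e^{\eps k},
\]
by (\ref{const}). Together with (\ref{stepA}), this proves the lemma.
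\end{proof}

\subsection{Splitting sparse systems}

\begin{proof}[Proof of Lemma \ref{split}]
The \emph{degree} of $v\in V$ is the number of indices $j$ with $v\in K_j$. The
degrees sum to at most $Lsk$. Put
\[
D=\frac{4Ls}\eps,\qquad\beta=\frac\eps{4Ds^2},\qquad
h=\Big\lceil\frac{Ls}\beta\Big\rceil,\qquad k_0=\frac D\beta.
\]
Let $H$ be the set of elements of degree greater than $\beta k$, so that
$|H|\le h$. Call an element \emph{light} if its degree is at most $D$. There are
at least $3\eps k/4$ light elements, and none of them lies in $H$. For a light
$v$ put
\[
\Gamma(v)=\Big(\{v\}\cup\bigcup_{j:\,v\in K_j}K_j\Big)\setminus H.
\]
Then $|\Gamma(v)|\le Ds$. An element outside $H$ belongs to $\Gamma(v')$ for at
most $\beta ks$ light elements $v'$. So $\Gamma(v)$ meets $\Gamma(v')$ for at
most $Ds^2\beta k=\eps k/4$ light elements $v'$. It follows that at least
$\eps^2k^2/4$ ordered pairs $(v,v')$ of light elements satisfy
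$\Gamma(v)\cap\Gamma(v')=\emptyset$.

Split $V\setminus H$ into $S_1$ and $S_2$ uniformly at random, and let $I_c$ be
the set of light elements $v$ with $\Gamma(v)\subset S_c$. Then
\[
\E\,|I_1||I_2|\ge\gamma k^2,\qquad\text{where }\gamma=4^{-Ds-1}\eps^2.
\]
Since $|I_1|,|I_2|\le k$, there is a splitting with $|I_1|,|I_2|\ge\gamma k$.

Put $j$ in $J_1$ if $K_j\subset H\cup S_1$. Otherwise put it in $J_2$ if
$K_j\subset H\cup S_2$, and put all remaining indices in $J_0$. If
$v\in I_c\cap K_j$, then $K_j\subset H\cup\Gamma(v)\subset H\cup S_c$, and so
$j\notin J_0$. Thus $I_c\subset S_c$ is disjoint from $\bigcup_{j\in J_0}K_j$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

It is enough to obtain the probability $(2/d)^{|S|}e^{-30\eps|S|}N^{-C}$ in place
of (\ref{maine}), since $\eps$ can then be rescaled. Below, $O(1)$ stands for a
constant depending only on $\eps$.

\paragraph{Constants.}
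Put $M_1=1$ and do the following for $i=1,\ldots,1/\eps$. Given $M=M_i$, define
$L,\delta,s$ by (\ref{const}), and take $h,k_0,\gamma$ from Lemma \ref{split}.
We may assume that $k_0\ge1/\eps$. Choose an integer $\ell=\ell_i$ which is large
enough for Lemmas \ref{small} and \ref{sim} and satisfies
\begin{equation}\label{ell}
\ell\ge1/\eps,\qquad\ell^{1/3}\ge L+6,\qquad\ell^\gamma\ge8\cdot3^L.
\end{equation}
Then let $M_{i+1}>M_i$ be at least the number $M'(\eps,\ell)$ from Lemma
\ref{small}. Finally, put $d_0=\max_i\ell_i/\eps$.

\paragraph{The procedure.}
Choose $k\in\{0,\ldots,n\}$ and $i\in[1/\eps]$ uniformly at random, and use the
constants belonging to $i$. If $k<k_0$, examine all sets of size at most $k$ and
return the lightest cover among them. Otherwise do the following. Every call of a
routine is served by a new copy of the sampler, and we give up whenever an
instruction cannot be carried out.
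\begin{enumerate}
\item Let $R$ contain every element of $X$ independently with probability
$\ell/d$.
\item Put $t=(1/2+4\eps)\ell$ and $T=\emptyset$. While some $F\in\F(\bar T)$
satisfies $|F\cap R|\le t$, take the first such $F$ and add a uniformly random
element of $F\cap R$ to $T$.
\item Run ${\rm Reduce}(T)$. Denote its output by $T$ and $\F_1,\ldots,\F_m$.
\item With probability $1/2$, return $T\cup{\rm Cover}(\F(\bar T))$ and stop.
\item Choose uniformly at random a set $H\subset X$ of size at most $h$, a
partition $[m]=J_0\cup J_1\cup J_2$, and numbers $k_1,k_2\in\{0,\ldots,k\}$. Put
$\A_c=\bigcup_{j\in J_c}\F_j$ for $c=0,1,2$. Let
$Q={\rm Cover}(\A_0(\overline{T\cup H}))$ and $T'=T\cup H\cup Q$.
\item Put $B=2^k\ell^{\max\{k_1,k_2\}}$. With probability $1-1/B$, give up.
Otherwise, for $c=1,2$, run ${\rm Cover}(\A_c(\overline{T'}))$ independently $B$
times and let $Q_c$ be the lightest output of size at most $k_c$. Return
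$T'\cup Q_1\cup Q_2$.
\end{enumerate}
Any returned set is a cover of $\F$. The procedure uses polynomial space. Its
expected running time is $N^{O(1)}$, because the repetitions in step 6 take place
with probability $1/B$.

\medskip

Now fix a minimal cover $S$. Say that the procedure \emph{succeeds} if it returns
a cover of size at most $|S|$ and weight at most $\omega(S)$. The intervals
$(M_i,M_{i+1})$ are disjoint, so for some $i$ at most $\eps|S|$ elements $v\in S$
satisfy $M_i<\sigma(v)<M_{i+1}$. With probability at least $\eps/(n+1)$, the
procedure chooses this $i$ and $k=|S|$. We condition on this event. If $k<k_0$,
the procedure succeeds, so assume that $k\ge k_0$.

With probability $(\ell/d)^k$ we have $S\subset R$. We condition on this as well.
Then $W=R\setminus S$ has the distribution considered in Section \ref{sec22}.

\begin{lemma}\label{good}
With probability at least $1/2$, the set $W$ has the following properties.
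\begin{enumerate}
\item[(a)] All but at most $\eps k$ elements $v\in S$ with $\sigma(v)\ge M_{i+1}$
have a private set $F$ with $|F\cap R|\le t$.
\item[(b)] For every $T_1\subset S$, inequality (\ref{sime}) holds for
${\rm Reduce}(T_1)$ with $U=S$ and the payoff from Lemma \ref{large}.
\item[(c)] Let $T_2\subset S$ have clusters $\F_1,\ldots,\F_m$ with $m<Lk$. Let
$J\subset[m]$, $T''\subset S$ and $\A=\bigcup_{j\in J}\F_j(\overline{T''})$. For
every $U\subset S$ which covers $\A$, the routine ${\rm Cover}(\A)$ served by the
sampler satisfies
\begin{equation}\label{realcover}
\sum_{Q\subset U}\Pr(Q\text{ is returned})\,\ell^{|Q|}\ge e^{-6\eps k}\ge2^{-k}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma(v)\ge M_{i+1}$. Remove $v$ from each set of a largest separated family
of its private sets. This gives a separated family of subsets of $X\setminus S$.
By Lemma \ref{small}, with probability at least $1-\eps/4$ some private set of
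$v$ has at most $1+(1/2+3\eps)\ell\le t$ elements in $R$. By Markov's inequality,
(a) fails with probability at most $1/4$.

Parts (b) and (c) consist of at most $2^k+2^{(L+3)k}$ instances of Lemma
\ref{sim}; for (c) we also use (\ref{cover}). By (\ref{ell}) and the union bound,
one of them fails with probability at most $1/4$.
\end{proof}

Fix a set $W$ as in Lemma \ref{good}. We first analyse the end of the procedure.

\begin{lemma}\label{finish}
Suppose that step 3 has a tame outcome, and put $k'=k-|T|$. Then the procedure
succeeds with conditional probability at least
$N^{-O(1)}e^{-7\eps k}(\ell/2)^{-k'}$.
\end{lemma}

\begin{proof}
Suppose first that $k'\le\eps k$. The family $\F(\bar T)$ is the union of the
families $\F_j(\bar T)$, and it is covered by $S\setminus T$. By
(\ref{realcover}), step 4 returns a subset of $S$ with probability at least
\[
\tfrac12e^{-6\eps k}\ell^{-k'}\ge\tfrac12e^{-7\eps k}(\ell/2)^{-k'}.
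\]

Now let $k'>\eps k$. Put $V=S\setminus T$, and for each $j$ let $K_j\subset V$ be
a cover of $\F_j(\bar T)$ of size at most $s$. Apply Lemma \ref{split}. With
probability at least $\frac12(n+1)^{-h}3^{-Lk}$, the procedure reaches step 5 and
chooses the set $H$ and the partition of $[m]$ given by that lemma.

The set $U_0=\bigcup_{j\in J_0}K_j\setminus H$ covers
$\A_0(\overline{T\cup H})$, so (\ref{realcover}) applies to the call in step 5
with $U=U_0$. Suppose that this call returns $Q\subset U_0$. The numbers $k_1,k_2$
are chosen independently of $Q$, so with probability $(k+1)^{-2}$ we have
$k_c=|S_c\setminus Q|$ for $c=1,2$. Then $k_1,k_2\ge\gamma k$ and
$|Q|+k_1+k_2\le k'$. Therefore
\begin{equation}\label{B}
1/B\ge2^{-k}\ell^{\,|Q|+\gamma k-k'}.
\end{equation}

For $j\in J_c$ we have $K_j\subset H\cup S_c$, so $S_c\setminus Q$ covers
$\A_c(\overline{T'})$. By (\ref{realcover}), each call for this family in step 6
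returns a subset of $S_c\setminus Q$ with probability at least
$2^{-k}\ell^{-k_c}\ge1/B$. Hence, if the repetitions take place, then with
probability at least $(1-1/e)^2>1/3$ we get $|Q_c|\le|S_c\setminus Q|$ and
$\omega(Q_c)\le\omega(S_c\setminus Q)$ for both $c$. The sets $T'$,
$S_1\setminus Q$ and $S_2\setminus Q$ partition $S$, so in this case the procedure
succeeds.

Summing over $Q\subset U_0$ with the help of (\ref{realcover}) and (\ref{B}), we
find that the probability of success is at least
\[
\frac{3^{-Lk}\,4^{-k}\,\ell^{\,\gamma k-k'}}{6(n+1)^h(k+1)^2}
\ge N^{-O(1)}2^k\ell^{-k'}\ge N^{-O(1)}(\ell/2)^{-k'},
\]
where we used (\ref{ell}).
\end{proof}

Let $T_1\subset S$ be the outcome of step 2 when the element drawn from $F\cap R$
is always the first element of $F\cap S$. This outcome has probability at least
\[
t^{-|T_1|}\ge e^{-8\eps k}(\ell/2)^{-|T_1|}.
\]
The set $T_1$ meets every member with at most $t$ elements in $R$. So it contains
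every $v\in S$ which has such a private set. By (a) and the choice of $i$, at most
$2\eps k$ elements $v\in S\setminus T_1$ satisfy $\sigma(v)>M_i$. By Lemma
\ref{large} and (b), step 3 started from $T_1$ satisfies
\[
\E_{\rm sampler}\big[(\ell/2)^{|T|-|T_1|}\,{\bf 1}(\text{the outcome is tame})\big]
\ge e^{-15\eps k}.
\]
Together with Lemma \ref{finish}, this shows that for our fixed $W$ the procedure
succeeds with probability at least $N^{-O(1)}e^{-30\eps k}(\ell/2)^{-k}$. Undoing
the conditioning, we obtain the probability
\[
\frac\eps{n+1}\Big(\frac\ell d\Big)^k\cdot\frac12\cdot
N^{-O(1)}e^{-30\eps k}\Big(\frac\ell2\Big)^{-k}
=N^{-O(1)}e^{-30\eps k}\Big(\frac2d\Big)^k.
\]
This proves Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{alg}]
Since the weights are non-negative, some lightest cover of size at most $k$ is
minimal. Put $p=((1/2+\eps)d)^{-k}N^{-C}$. Run the procedure of Theorem \ref{main}
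independently $\lceil3/p\rceil$ times and keep the lightest output of size at most
$k$. Stop early if the total time exceeds $10\lceil3/p\rceil N^C$. The probability
of failure is at most $e^{-3}+1/10<1/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
We follow \cite{FGL}. Let $S$ be a lightest cover which is minimal, and put
$c=(1/2+\eps)d$. Let $Y$ contain every element independently with probability
$p=(c-1)/(2c-1)$. Run the procedure of Theorem \ref{main} on $\F(\bar Y)$ and add
$Y$ to the output. If $Y\subset S$, then $S\setminus Y$ is a minimal cover of
$\F(\bar Y)$. So we obtain a lightest cover with probability at least
\[
N^{-C}(1-p)^{n-|S|}\Big(p+\frac{1-p}c\Big)^{|S|}=N^{-C}\Big(2-\frac1c\Big)^{-n}.
\]
It remains to repeat this as in the previous proof and to rescale $\eps$.
\end{proof}

\section{Remarks}\label{sec4}

Applied to closed neighbourhoods, Theorem \ref{alg} finds a lightest dominating
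set of size at most $k$ in a graph of maximum degree $\Delta\ge\Delta_0(\eps)$ in
time $((1/2+\eps)\Delta)^kN^C$. Here $C$ does not depend on $\Delta$.

The constants $d_0$ and $C$ produced by the proof are enormous. They come from
$1/\eps$ rounds of the construction $M_i\mapsto\ell_i\mapsto M_{i+1}$, each of
which is at least exponential. In particular, we get no improvement for small
values of $d$.

We do not know whether the constant $1/2$ is optimal. It enters the proof twice.
A set which is not private is only guaranteed to contain two elements of $S$, and
a member of a cluster may have $d/2$ elements outside the centre. Any smaller
constant would have to beat exhaustive search on the families from Example
\ref{ex2}. This can be done for those families on their own \cite{BE}, at least
without weights. The difficulty is to recognize a similar structure inside an
arbitrary family. It would be interesting to decide whether base $o(d)$ can be
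achieved with a polynomial factor independent of $d$.

\begin{thebibliography}{99}

\bibitem{BE} R. Beigel and D. Eppstein, \emph{3-coloring in time $O(1.3289^n)$},
J. Algorithms 54 (2005), 168--204.

\bibitem{EL} P. Erd\H os and L. Lov\'asz, \emph{Problems and results on
3-chromatic hypergraphs and some related questions}, in: Infinite and Finite
Sets, North-Holland, 1975, 609--627.

\bibitem{Fe} H. Fernau, \emph{Parameterized algorithms for $d$-Hitting Set: the
weighted case}, Theoret. Comput. Sci. 411 (2010), 1698--1713.

\bibitem{FGK} F. V. Fomin, S. Gaspers, D. Kratsch, M. Liedloff and S. Saurabh,
\emph{Iterative compression and exact algorithms}, Theoret. Comput. Sci. 411
(2010), 1045--1053.

\bibitem{FGL} F. V. Fomin, S. Gaspers, D. Lokshtanov and S. Saurabh, \emph{Exact
algorithms via monotone local search}, J. ACM 66 (2019), Article 8.

\bibitem{F} P. Frankl, \emph{A near-exponential improvement of a bound of Erd\H os
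and Lov\'asz on maximal intersecting families}, Combin. Probab. Comput. 28 (2019).

\bibitem{KRT} M. Kouck\'y, V. R\"odl and N. Talebanfard, \emph{A separator theorem
for hypergraphs and a CSP-SAT algorithm}, arXiv:2105.06744.

\bibitem{KP} M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi, \emph{After
ETH: foundations of subexponential parameterized algorithms}, arXiv:2612.03668.

\bibitem{NR} R. Niedermeier and P. Rossmanith, \emph{An efficient fixed-parameter
algorithm for 3-Hitting Set}, J. Discrete Algorithms 1 (2003), 89--102.

\bibitem{PPZ} R. Paturi, P. Pudl\'ak and F. Zane, \emph{Satisfiability coding
lemma}, Chicago J. Theoret. Comput. Sci. (1999).

\bibitem{Ts} D. Tsur, \emph{Faster parameterized algorithm for 3-Hitting Set},
arXiv:2501.06452.

\bibitem{W} M. Wahlstr\"om, \emph{Algorithms, measures and upper bounds for
satisfiability and related problems}, PhD thesis, Link\"oping University, 2007.

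\bibitem{Z} D. Zakharov, \emph{On the size of maximal intersecting families},
arXiv preprint, 2020.

\end{thebibliography}

\end{document}
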